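\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Top}[1]{\textsc{Top-$1$-of-$#1$}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\YES}{\textsf{YES}}
\newcommand{\NO}{\textsf{NO}}

\title{Optimal Prophet Inequalities with Oracle Calls\\ or Multiple Choices}
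\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gambler observes independent random variables one at a time and competes with a prophet who receives their maximum. In the oracle model, the gambler may ask $m$ times whether the current value beats all later ones. In the \Top{k} model, the gambler selects $k$ values and keeps the best. Har-Peled, Harb and Livanos obtained the competitive ratio $1-\Theta(m^{-1/(2e)}e^{-m/e})$ in the first model, and hence in the second with $k=m+1$.

We determine the optimal ratio of the oracle model for continuous distributions and every $m$. It is the same against offline and almighty adversaries, it exceeds the earlier guarantee for all $m\ge2$, and it equals $1-\Theta(m^{-3/(2e)}e^{-m/e})$. We prove that the optimal ratio for \Top{k} is $1-\Theta(k^{-3/(2e)}e^{-k/e})$ as well. The previous upper bound was $1-1/(2k+2)!$. Against an offline adversary, we also give a worst-case optimal algorithm for every $k$ and an exact variational formula for its ratio. For $k=2$ the ratio is $0.7940\ldots$.
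\end{abstract}

\section{Introduction}

In the \emph{prophet inequality} problem, independent non-negative random variables $X_1,\dots,X_n$ with known distributions and finite means are revealed in turn. A gambler may accept one of them, at the moment it is revealed, and is compared with a prophet who receives $Z=\max_i X_i$. The gambler can always secure $\E[Z]/2$, and the constant $1/2$ is optimal \cite{KS77,Sam84}.

Assaf and Samuel-Cahn \cite{AS00} asked what happens if the gambler selects $k$ values and is paid the largest. In this \Top{k} model they proved the ratio $k/(k+1)$, and an upper bound of $0.8$ for $k=2$. Assaf, Goldstein and Samuel-Cahn \cite{AGS02} found better, recursively defined guarantees, which are about $0.731$, $0.848$ and $0.911$ for $k=2,3,4$. Ezra, Feldman and Nehama \cite{EFN18} placed the optimal ratio between $1-1.5e^{-k/6}$ and $1-1/(2k+2)!$. Harb \cite{Har23} improved the exponent in the lower bound, and showed that the ratio for $k=2$ lies between $0.781$ and $0.7943$.

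Har-Peled, Harb and Livanos \cite{HHL24} approached the problem through a weaker model, in which the gambler makes one selection but may call an oracle $m$ times. Their single-threshold algorithm has ratio $1-e^{-\xi_m}$, where $\xi_m>0$ solves
\begin{equation}\label{eq:xi}
\sum_{j>m}\frac{\xi_m^j}{j!}=1 .
\end{equation}
They show that $(m!)^{1/m}<\xi_m<((m+1)!)^{1/(m+1)}$, so $e^{-\xi_m}=\Theta(m^{-1/(2e)}e^{-m/e})$. The guarantee transfers to \Top{(m+1)}. To our knowledge it is the best asymptotic bound known there, and it was open whether the optimal loss in that model is exponential in $k$ or smaller.

\paragraph{Type of adversary.}
An \emph{offline} adversary fixes the order of the variables in advance, and the gambler knows this order. An \emph{almighty} adversary chooses the order after seeing all realizations and the gambler's random bits. All our upper bounds use an offline adversary, so they hold for both.

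\paragraph{Model.}
An algorithm with reward $\ALG$ has \emph{competitive ratio} $\alpha$ if $\E[\ALG]\ge\alpha\E[Z]$. Lower bounds on the ratio are algorithms, and upper bounds are hard instances. An instance is \emph{continuous} if no $X_i$ has an atom.

\begin{definition}
In the \emph{oracle model} $\Or_m$, the gambler accepts at most one value and makes at most $m$ queries. A query at $X_i$ returns \YES{} if $X_i$ is strictly larger than every later value, and \NO{} otherwise. We write $\rho_m$ for the optimal worst-case ratio over continuous instances, against an offline adversary.
\end{definition}

\begin{definition}
We write $c_k$ for the optimal worst-case ratio in the \Top{k} model against an offline adversary. Restricting to continuous instances does not change $c_k$, since the gambler can add a small independent noise to each value.
\end{definition}

\subsection{Our contributions}

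\begin{enumerate}[label=(\Roman*)]
\item We determine $\rho_m$ for every $m\geq1$, and attain it even against the almighty adversary. It is strictly larger than $1-e^{-\xi_m}$ for all $m\ge2$.
\item We give a worst-case optimal algorithm for \Top{k} against an offline adversary, and an exact formula for $c_k$. For two choices, $0.7940<c_2<0.7941$.
\item We determine the optimal loss in both models, against either adversary, up to an absolute constant factor.
\end{enumerate}

\subsection{Our results in detail}

\subsubsection{The optimal ratio of the oracle model}
For $a\in(0,1]$, start from the constant function $y_0=a$ and let $y_j(t)=\min\{1,\int_0^t y_{j-1}\}$. Theorems~\ref{thm:oracle-lb} and~\ref{thm:oracle-ub} show that
\[
\rho_m=1-\max_{0<a\le1}\ \frac1{1+a}\int_0^\infty e^{-t}y_m(t)\,dt .
\]
The optimal algorithm uses one threshold for each number of remaining queries, and needs to know only the distribution of $Z$.

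In \cite{HHL24} the ratio $1-e^{-\xi_m}$ is shown to be optimal against the almighty adversary, on an instance that relies on exact ties. Our result shows that the ties are essential; see Remark~\ref{rem:ties}. The appendix of \cite{HHL24} reports numerically that several thresholds help on a family of instances with a fixed order. We prove that this family is the worst case.

\subsubsection{The optimal ratio of the \Top{k} model}
Let $F$ be the cdf of $Z$. Let $H_0(y)=y$ and
\[
H_j(y)=y-\int_y^\infty\Bigl(\frac1{F(H_{j-1}(z))}-1\Bigr)dz .
\]
Theorem~\ref{thm:top} shows, for finitely supported $F$ with $0<F(0)<1$, that the root of $H_k$ is exactly the reward that $k$ choices can guarantee over all instances whose maximum has cdf $F$. Thus $c_k$ is an infimum over a single distribution. An explicit linear program approximates it to any accuracy (Corollary~\ref{cor:lp}). For $k=2$ it reduces to an elementary minimization (Theorem~\ref{thm:two}).

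We do not obtain a closed form for $c_k$ when $k\ge3$. Against the almighty adversary, we determine the \Top{k} loss only up to a constant factor.

\subsubsection{The rate of convergence}
Theorem~\ref{thm:rate} shows that both $1-c_k$ and $1-\rho_{k-1}$ are $\Theta(k^{-3/(2e)}e^{-k/e})$. Hence the exponent $1/e$ of \cite{HHL24} is correct also for \Top{k}, while their loss can be reduced by a factor of order $k^{1/e}$ and by no more. Figure~\ref{fig:art} summarizes the bounds.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Ratio & Previous lower bound & Previous upper bound & This paper\\
\hline
$\rho_m$ & $1-e^{-\xi_m}$ \cite{HHL24} & numerical, $m\le11$ \cite{HHL24} & exact for all $m$\\
$c_2$ & $0.781$ \cite{Har23} & $0.7943$ \cite{Har23} & $0.7940\ldots$\\
$c_k$ & $1-O(k^{-\frac1{2e}}e^{-k/e})$ \cite{HHL24} & $1-\frac1{(2k+2)!}$ \cite{EFN18} & $1-\Theta(k^{-\frac3{2e}}e^{-k/e})$\\
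\hline
\end{tabular}
\caption{Previous and new bounds.}\label{fig:art}
\end{figure}

\subsection{Additional related work}
For $a=1$, our thresholds are those of the multiple-choice secretary problem of Gilbert and Mosteller \cite{GM66}, studied in general by Matsui and Ano \cite{MA16}. Liu, Milenkovic and Moustakides \cite{LMM21} consider secretary problems with queries. For prophet inequalities with cancellation costs, Ekbatani, Niazadeh, Nuti and Vondr\'ak \cite{ENNV24} showed that increasing two-point instances are the hardest, and built tight instances from indifference conditions along the orbit of a map. Both ideas reappear in Section~\ref{sec:top}. Linear programs for tight prophet inequalities are developed in \cite{JMZ22}.

The exponent $3/(2e)$ is an instance of Bramson's logarithmic correction \cite{Bra78}. It also occurs in the branching random walks of Addario-Berry and Ford \cite{AF13}. Section~\ref{sec:rate} adapts a generating-function identity of Brunet and Derrida \cite{BD15}, a sign-change argument going back to \cite{KPP37}, and the linear barrier of Addario-Berry and Reed \cite{AR09}. All the estimates we need are proved below.

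\paragraph{Organization.}
Section~\ref{sec:red} reduces the oracle model to a game on a Poisson process, and Section~\ref{sec:oracle} solves it. Section~\ref{sec:top} treats the \Top{k} model, and Section~\ref{sec:rate} the asymptotics. Appendix~\ref{app:digits} certifies the digits of $c_2$.

\section{Reductions}\label{sec:red}

\subsection{From oracle calls to multiple choices}
After the answer \YES{} it is best to accept the current value, and we assume that all algorithms do so.

\begin{lemma}[\cite{HHL24}]\label{lem:sim}
Every algorithm for $\Or_m$ yields an algorithm for \Top{(m+1)} whose reward is at least as large on every sequence. In particular, $\rho_m\le c_{m+1}$.
\end{lemma}
\begin{proof}
Run the algorithm, answer \NO{} to every query, and select each value that it queries or accepts. The true run agrees with this run until it stops, so its accepted value is selected.
\end{proof}

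\subsection{Poissonization and stochastic dominance}
Fix a continuous instance with cdfs $F_i$, and let $F=\prod_iF_i$. The \emph{depth} of a value $x$ is $\theta(x)=-\ln F(x)\in[0,\infty]$. Larger values have smaller depth. The next lemma is the limiting form of the sharding technique of \cite{Har23}.

\begin{lemma}\label{lem:pois}
The instance can be coupled with a unit-rate Poisson process $\Pi$ on $(0,\infty)$ so that, almost surely, the finite depths $\theta(X_i)$ are distinct points of $\Pi$, and $\theta(Z)$ is the smallest point $t^*$ of $\Pi$.
\end{lemma}
\begin{proof}
Take independent Poisson processes, the $i$th having $-\ln F_i(x)$ expected points above $x$. The largest point of the $i$th process has cdf $F_i$, so we may take it to be $X_i$. The union of the processes has $\theta(x)$ expected points above $x$. Since $F$ is continuous and $F(0)=0$, the map $\theta$ sends the points of finite depth to a unit-rate process on $(0,\infty)$.
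\end{proof}

Set $\theta(\ALG)=\infty$ if nothing is accepted. Suppose that
\begin{equation}\label{eq:dom}
\P[t^*<u\le\theta(\ALG)]\le\eps(1-e^{-u})\qquad\text{for all }u>0 .
\end{equation}
Then $\P[\theta(\ALG)<u]\ge(1-\eps)(1-e^{-u})$ for all $u\in[0,\infty]$. Taking $u=\theta(x)$ gives $\P[\ALG>x]\ge(1-\eps)\P[Z>x]$, and integrating over $x$ gives the ratio $1-\eps$.

\subsection{The marking game}
A player with $m+1$ marks chooses a finite $T$ and sees the points of $\Pi\cap(0,T)$ in decreasing order. Each point must be marked or skipped when it appears. The player \emph{exhausts} the marks (event $\cE$) if all of them are used. The player \emph{misses} (event $\cW$) if a mark is left and $t^*$ is unmarked.

Let $b=(b_0,\dots,b_m)$ be finite and non-negative. The \emph{threshold strategy} $b$ marks a point if its depth is below $b_j$, where $j+1$ is the number of marks left. Replacing $b_j$ by $\min_{i\ge j}b_i$ does not change the marked points, so we may always assume $b_0\le\dots\le b_m$.

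\begin{definition}
For $b_0\le\dots\le b_m$, the algorithm $\mathcal A_b$ performs actions $m,m-1,\dots,0$ in this order. Action $j$ is applied to the first value that has depth below $b_j$ and exceeds all values acted on before. For $j\ge1$ the action is a query, and the value is accepted if the answer is \YES. Action $0$ accepts the value.
\end{definition}

\begin{lemma}\label{lem:order}
Almost surely the following holds for every arrival order. If the threshold strategy $b$ does not miss on $\Pi$, then $\mathcal A_b$ accepts a value whose depth is at most that of the last marked point.
\end{lemma}
\begin{proof}
Let $s_m>s_{m-1}>\dots>s_i$ be the marked points. Thus $s_j$ is the largest point of $\Pi$ below $\min(b_j,s_{j+1})$, where $s_{m+1}=\infty$. By downward induction, if action $j\ge i$ is performed, then its depth is at most $s_j$. Since there is no miss, $i=0$ or $s_i=t^*$.

All queries made before $Z$ arrives return \NO. Suppose action $i$ has not been performed when $Z$ arrives. The pending action has an index $j\ge i$, and $t^*\le s_i<b_i\le b_j$. So the algorithm acts on $Z$ and accepts it. Otherwise action $i$ was performed at a depth in $(t^*,s_i]$. Then $s_i\neq t^*$, so $i=0$ and that value was accepted.
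\end{proof}

\section{The oracle model}\label{sec:oracle}

Throughout this section $m\ge1$.

\subsection{The threshold sequence}

\begin{definition}\label{def:y}
For $a\in(0,1]$ and $t\ge0$, let $y_0(t)=a$ and $y_j(t)=\min\{1,\int_0^ty_{j-1}\}$. For $j\ge1$, let $\lambda_j=\lambda_j(a)$ be the unique solution of $\int_0^{\lambda_j}y_{j-1}=1$. Set
\[
L_m(a)=\int_0^\infty e^{-t}y_m(t)\,dt,\qquad \eps_m=\max_{0<a\le1}\frac{L_m(a)}{1+a}.
\]
\end{definition}

By induction, $y_j(t)$ is continuous and non-decreasing in $t$ and $a$, positive for $t>0$, and at most $at^j/j!$. Hence $\lambda_j(a)$ is continuous in $a$ and tends to infinity as $a\to0$. Also $L_m(a)\le a$, so the maximum is attained.

\begin{lemma}\label{lem:game}
For $a\in(0,1]$, every randomized strategy in the marking game satisfies
\[
\P[\cW]+a\,\P[\cE]\ge L_m(a).
\]
Equality holds for the thresholds $(\lambda_1,\lambda_1,\lambda_2,\dots,\lambda_m)$. If $a=1$, it holds for $(b_0,\lambda_1,\dots,\lambda_m)$ with any $b_0$.
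\end{lemma}
\begin{proof}
Let $\ell_{-1}=a$ and $\ell_j(t)=\int_0^te^{-s}y_j(s)\,ds$. Put $\Delta_j=e^t(\ell_{j-1}-\ell_j)$. Then $\Delta_0=a=y_0$. For $j\ge1$ we have $\Delta_j(0)=0$ and $\Delta_j'=\Delta_j+y_{j-1}-y_j$. On $[0,\lambda_j]$ we have $y_j'=y_{j-1}$, which gives $\Delta_j=y_j$. Beyond $\lambda_j$ we have $(\Delta_j-1)'=(\Delta_j-1)+y_{j-1}$, which gives $\Delta_j\ge1$. Therefore, for all $j\ge0$,
\begin{equation}\label{eq:bellman}
\ell_j'(t)=\min\{e^{-t},\ \ell_{j-1}(t)-\ell_j(t)\}.
\end{equation}

Charge $e^{-t}$ for skipping a point at depth $t$ while a mark remains. This is the conditional probability that the point is $t^*$. So $\P[\cW]$ equals $e^{-T}$ plus the expected total charge.

As $t$ decreases from $T$ to $0$, consider the charge so far plus $\ell_j(t)$, where $j+1$ marks remain. This process starts at $\ell_m(T)$ and ends at the total charge plus $a\mathbf 1_\cE$. It is constant once $j=-1$. While $j\ge0$ it falls at rate $\ell_j'(t)$, and points arrive at rate $1$. At a point it jumps by $e^{-t}$ after a skip, and by $\ell_{j-1}(t)-\ell_j(t)$ after a mark. By \eqref{eq:bellman} it is a submartingale, so
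\[
\P[\cW]+a\,\P[\cE]\ge e^{-T}+\ell_m(T)\ge L_m(a).
\]
Both inequalities are tight if $T\ge\lambda_m$ and the player always takes the smaller jump. For $j\ge1$ this means marking below $\lambda_j$. For $j=0$, marking is always optimal, and so is skipping if $a=1$. The threshold $b_0=\lambda_1$ always marks, because the previous mark is below $\lambda_1$.
\end{proof}

\begin{lemma}\label{lem:balance}
Some threshold strategy $b^*$ has $\P[\cW]=\P[\cE]=\eps_m$.
\end{lemma}
\begin{proof}
Follow the strategies of Lemma~\ref{lem:game} as $a$ increases from $0$ to $1$. Then keep $a=1$ and decrease $b_0$ to $0$. Both probabilities vary continuously along this path. As $a\to0$ all thresholds tend to infinity, so $\P[\cE]\to1$ and $\P[\cW]\to0$. At the end of the path $\P[\cE]=0$. Hence the two probabilities have a common value $\eps$ somewhere, say at parameter $a^*$. Lemma~\ref{lem:game} gives $L_m(a)\le(1+a)\eps$ for all $a$, with equality at $a^*$. Thus $\eps=\eps_m$.
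\end{proof}

\subsection{An optimal multiple-threshold algorithm (lower bound)}

\begin{theorem}\label{thm:oracle-lb}
On every continuous instance, $\mathcal A_{b^*}$ has competitive ratio at least $1-\eps_m$ against the almighty adversary.
\end{theorem}
\begin{proof}
Write $b=b^*$, with $b_0\le\dots\le b_m$. We verify \eqref{eq:dom}. On $\cE$, let $s_0$ be the last marked point. By Lemma~\ref{lem:order}, whatever the order, the event $t^*<u\le\theta(\ALG)$ implies one of
\[
\text{(i) }\ \cW\text{ and }t^*<u,\qquad\qquad\text{(ii) }\ \cE\text{ and }t^*<u\le s_0 .
\]

Suppose $u\le b_0$. Points below $b_0$ are marked as long as marks remain, so (i) is impossible. The event $\cE\cap\{s_0\ge u\}$ depends only on $\Pi\cap[u,\infty)$, so it is independent of $\{t^*<u\}$. Hence (ii) has probability at most $\eps_m(1-e^{-u})$.

Suppose $u>b_0$. Then (ii) is impossible, since $s_0<b_0$. Condition on $t^*\ge u$. The shifted process $\Pi-u$ is a unit-rate Poisson process on $(0,\infty)$, and the strategy acts on it with thresholds $(b_j-u)^+$. This shifted strategy never exhausts its marks. By Lemma~\ref{lem:game} it misses with probability at least $\max_aL_m(a)\ge\eps_m$. So (i) has probability
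\[
\P[\cW]-e^{-u}\,\P[\cW\mid t^*\ge u]\le\eps_m(1-e^{-u}).\qedhere
\]
\end{proof}

\subsection{A matching upper bound}

\paragraph{Input instance.}
We use a continuous version of the instance in the appendix of \cite{HHL24}. Fix $a\in(0,1]$ and a small $\eta>0$. Let $T=\ln(1/\eta)$ and $N\ge T^2/\eta$. Split $(0,T)$ into $N$ equal cells, numbered from the deepest. For $i\le N$, call $i$ \emph{active} if cell $i$ contains a point of $\Pi$. Let $N+1$ be active independently with probability $\eta$. An active variable $X_i$ has base value $1+\eta i/N$ if $i\le N$, and $a/\eta$ if $i=N+1$. Inactive variables have base value $0$. Add to each variable an independent noise, uniform on $[0,\eta/N]$. Then the active values increase with $i$, and $\E[Z]=1+a+O(\eta)$.

\begin{theorem}\label{thm:oracle-ub}
On this instance, in the order $X_1,\dots,X_{N+1}$, every algorithm for $\Or_m$ has expected reward at most $1+a-L_m(a)+O(\eta)$. Consequently $\rho_m=1-\eps_m$, and this is also the optimal ratio on continuous instances against the almighty adversary.
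\end{theorem}
\begin{proof}
Run the algorithm on $X_1,\dots,X_N$, answering \NO{} to every query. Let $\cE'$ be the event that this run accepts a value. Let $\cW'$ be the event that it neither accepts an active variable nor queries the last active one among $X_1,\dots,X_N$. Both events are independent of $X_{N+1}$.

If $N+1$ is active, these answers are correct, and $X_{N+1}$ is lost on $\cE'$. If $N+1$ is inactive and $\cW'$ occurs, the true run accepts no active variable. Hence
\[
\E[\ALG]\le a(1-\P[\cE'])+1-\P[\cW']+O(\eta).
\]

A player in the marking game can simulate this run, drawing the noise privately. The player marks the first point of a cell whenever the run queries or accepts the corresponding active variable. After such an acceptance, the player marks every further point while marks remain. Then $\cE\subseteq\cE'$. Also $\cW\subseteq\cW'$ unless some cell has two points, which has probability at most $T^2/N\le\eta$. Lemma~\ref{lem:game} now gives $\P[\cW']+a\P[\cE']\ge L_m(a)-\eta$.

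Letting $\eta\to0$ and optimizing over $a$ gives $\rho_m\le1-\eps_m$. Theorem~\ref{thm:oracle-lb} gives the rest.
\end{proof}

\begin{corollary}
We have $\rho_m>1-e^{-\xi_m}$ for every $m\ge2$.
\end{corollary}
\begin{proof}
Write $\xi=\xi_m$. Bound $y_m$ by $at^m/m!$ on $[0,\xi]$ and by $1$ beyond $\xi$. By \eqref{eq:xi},
\[
L_m(a)\le a\,\P[\Pois(\xi)>m]+e^{-\xi}=(1+a)e^{-\xi}.
\]
Equality forces $y_m=at^m/m!$ on $[0,\xi]$ and $a\xi^m/m!=1$. The left derivative at $\xi$ then gives $y_{m-1}(\xi)=m/\xi$, so $\xi\ge m$. But $m^{m+1}>(m+1)!$ for $m\ge2$, so $\xi<m$ by \eqref{eq:xi}.
\end{proof}

Numerically, $\rho_2\approx0.79225$ and $1-e^{-\xi_2}\approx0.79156$. The difference agrees with the experiments in \cite{HHL24}.

\begin{remark}\label{rem:ties}
The upper bound $1-e^{-\xi_m}$ of \cite{HHL24} uses many variables equal to exactly $1$, and the oracle answers \NO{} on a tie. Continuity is therefore a real restriction against the almighty adversary. For a fixed order it is not. Compare the triples $(X_i,i,U_i)$ lexicographically, with independent uniform $U_i$. The oracle's answers agree with this comparison, and the proof of \eqref{eq:dom} uses only comparisons and quantiles.
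\end{remark}

\section{The \Top{k} model}\label{sec:top}

Let $\cF$ be the set of cdfs $F$ of finitely supported non-negative variables with $0<F(0)<1$, and let $\mu(F)$ denote the mean. To determine $c_k$, it suffices to consider instances whose maximum has its cdf in $\cF$. Indeed, the gambler can round all values down to a finite set, and replace each by $0$ independently with a small probability. This changes $\E[Z]$ arbitrarily little. In this section every cdf is extended to the left by $F(x)=F(0)$ for $x<0$.

\begin{definition}
For $F\in\cF$ or $F\equiv1$, and $y\in\mathbb R$, let $H_0(y)=y$ and
\begin{equation}\label{eq:H}
H_j(y)=y-\int_y^\infty\Bigl(\frac1{F(H_{j-1}(z))}-1\Bigr)dz .
\end{equation}
Let $G_j=H_j^{-1}$ and $\gamma_k(F)=G_k(0)$.
\end{definition}

By induction, $H_j$ is piecewise linear with slope $1/F(H_{j-1})\in[1,1/F(0)]$. It is the identity above the support of $F$, and $H_j\le H_{j-1}$. In particular, $G_j$ is well defined and $G_j\ge G_{j-1}$.

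\subsection{An optimal algorithm (lower bound)}
Suppose the gambler has $j\ge1$ selections left, and the last selected value is $x$ (initially $0$). On seeing $X_i$, compute the functions $\tilde G_{j-1},\tilde G_j$ from the cdf of the maximum of the variables that have not yet arrived. Select $X_i$ if and only if
\[
\tilde G_{j-1}(X_i)>\tilde G_j(x).
\]
This rule does not use the order of the future variables.

\begin{lemma}\label{lem:top-lb}
Suppose the maximum of $X_1,\dots,X_n$ has cdf $F$. Starting with $j$ selections and a value $x\ge0$, the algorithm ends with expected value at least $G_j(x)$.
\end{lemma}
\begin{proof}
We use induction on $n$. The cases $n=0$ and $j=0$ are trivial. Write $F=F_1\tilde F$, where $F_1$ is the cdf of $X_1$, and let $\tilde H_j,\tilde G_j$ correspond to $\tilde F$. Define $\Psi_0(y)=y$ and
\[
\Psi_j(y)=y+\int_y^\infty\bigl(1-F_1(\tilde H_{j-1}(z))\bigr)dz .
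\]
Then $\Psi_j$ is increasing and piecewise linear, and $\Psi_j\ge\Psi_{j-1}$. If $z\ge\tilde G_j(x)$, then $\tilde H_{j-1}(z)\ge0$ and the integrand equals $\P[\tilde G_{j-1}(X_1)>z]$. By the induction hypothesis, the algorithm therefore obtains at least
\[
\E\max\{\tilde G_j(x),\tilde G_{j-1}(X_1)\}=\Psi_j(\tilde G_j(x)).
\]
It remains to show that $H_j\circ\Psi_j\ge\tilde H_j$, which we do by induction on $j$. For $j=0$ equality holds. For $j\ge1$ we have $H_{j-1}\circ\Psi_j\ge H_{j-1}\circ\Psi_{j-1}\ge\tilde H_{j-1}$. So at all but finitely many points,
\[
(H_j\circ\Psi_j)'=\frac{F_1(\tilde H_{j-1})}{F(H_{j-1}\circ\Psi_j)}\le\frac{F_1(\tilde H_{j-1})}{F(\tilde H_{j-1})}=\frac1{\tilde F(\tilde H_{j-1})}=\tilde H_j' .
\]
The functions $H_j\circ\Psi_j$ and $\tilde H_j$ agree for large arguments, and the claim follows.
\end{proof}

\subsection{A matching upper bound}

\paragraph{Input instance.}
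In an \emph{increasing instance}, $X_i$ is active with probability $p_i<1$. It equals $v_i$ if active and $0$ otherwise, where $0\le v_1\le\dots\le v_n$. Every $F\in\cF$ is the cdf of the maximum of such an instance. Indeed, let $v_1<\dots<v_n$ be its positive atoms, let $v_0=0$, and take $1-p_i=F(v_{i-1})/F(v_i)$.

\begin{lemma}\label{lem:top-ub}
On an increasing instance whose maximum has cdf $F$, no algorithm with $k$ selections has expected reward above $\gamma_k(F)$.
\end{lemma}
\begin{proof}
We show by induction on $j$ that, from any position, a gambler holding $x$ with $j$ selections left obtains at most $y=G_j(x)$. This is clear for $j=0$. The future is independent of the past, so we may assume that the next selection is the first active index in a fixed set $S$.

Let $P_0=\prod_{i\in S}(1-p_i)$ and $R_i=\prod_{l\ge i}(1-p_l)$. The next selection is $i\in S$ with probability at most $P_0p_i/R_i=P_0(1/R_i-1/R_{i+1})$. Hence the expected reward is at most
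\[
y+P_0\Bigl(x-y+\sum_i\bigl(G_{j-1}(v_i)-y\bigr)^+\Bigl(\frac1{R_i}-\frac1{R_{i+1}}\Bigr)\Bigr).
\]
For $z\ge y$ we have $H_{j-1}(z)\ge0$, and the weights $1/R_i-1/R_{i+1}$ of the indices with $G_{j-1}(v_i)>z$ add up to $1/F(H_{j-1}(z))-1$. By \eqref{eq:H}, the sum above equals $y-H_j(y)=y-x$.
\end{proof}

The two lemmas together give the following.

\begin{theorem}\label{thm:top}
Let $k\ge1$ and $F\in\cF$. Among all instances whose maximum has cdf $F$, the smallest optimal expected reward with $k$ selections is $\gamma_k(F)$. It is attained by every increasing instance with this cdf. Consequently,
\[
c_k=\inf_{F\in\cF}\frac{\gamma_k(F)}{\mu(F)} .
\]
\end{theorem}

To compute $c_k$, fix $N\ge2$ and $p=(\ln N)/N$. Let $c_{k,N}$ be the minimum of $V_k(1,0)$ subject to the following linear constraints, where $0\le l<i\le N$ and $1\le j\le k$:
\begin{gather*}
0=v_0\le v_1\le\dots\le v_N,\qquad \textstyle\sum_{r=1}^Np(1-p)^{N-r}v_r=1,\\
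V_j(i,l)\ge V_j(i+1,l),\qquad V_j(i,l)\ge(1-p)V_j(i+1,l)+pV_{j-1}(i+1,i).
\end{gather*}
Here $V_j(i,l)$ stands for $v_l$ whenever $j=0$ or $i=N+1$.

\begin{corollary}\label{cor:lp}
For all $k$ and $N$, we have $c_{k,N}-(1+\ln N)/N\le c_k\le c_{k,N}$.
\end{corollary}
\begin{proof}
The constraints are the Bellman inequalities of an increasing instance with $N$ variables, all $p_i=p$, and $\E[Z]=1$. So $c_{k,N}$ is the worst ratio over such instances, and $c_k\le c_{k,N}$.

Conversely, take any increasing instance. We may prepend variables of value $0$. We may also split $X_i$ into two variables of value $v_i$ with $(1-p')(1-p'')=1-p_i$. Neither step changes $F$, so neither changes the optimal reward. We can thus assume that the instance ends with $N$ consecutive blocks, each containing an active variable with probability $p$.

Let $w_i$ be the expected maximum of block $i$, given that it contains an active variable. Consider the coarse instance with values $w_1\le\dots\le w_N$ and probabilities $p$. Its expected maximum is at least $(1-(1-p)^N)\E[Z]\ge(1-1/N)\E[Z]$. The gambler follows the optimal algorithm for the coarse instance, and takes the first active variable of each selected block. That variable has conditional mean at least $\frac{1-p}p\sum_lp_lv_l\ge(1-p)w_i$, where $l$ ranges over the block. Hence $c_k\ge(1-p)(1-1/N)c_{k,N}$.
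\end{proof}

\subsection{Two choices}
For a finite sequence $f$ with $0<f_1\le\dots\le f_r\le1$, let $d_0=1$ and $d_i=f_1\cdots f_i$. Define
\[
U(f)=f_1+\sum_{i<r}d_{i-1}(f_{i+1}-f_i),\qquad D(f)=\sum_{i<r}d_i(f_{i+1}-f_i).
\]

\begin{theorem}\label{thm:two}
We have $c_2=\inf_f\dfrac{U(f)}{U(f)+D(f)}$, and $0.7940<c_2<0.7941$.
\end{theorem}
\begin{proof}
Let $F\in\cF$ have largest atom $M$. Put $g=G_1$, $V=\gamma_2(F)$ and $x_0=H_1(V)$. Then $g'(x)=F(g(x))$, $g(x_0)=V$ and $0\le x_0<V<M$. Substituting $z=g(x)$ in $H_2(V)=0$, and integrating $1-g'$, gives
\[
V=\int_{x_0}^M\Bigl(\frac1{F(x)}-1\Bigr)F(g(x))\,dx,\qquad V-x_0=\int_{x_0}^M\bigl(1-F(g(x))\bigr)dx .
\]
Since $\mu(F)\le x_0+\int_{x_0}^M(1-F)$, it follows that
\[
V=(V-x_0)+\int_{x_0}^M\frac{F(g(x))-F(x)}{F(x)}\,dx,\qquad \mu(F)-V\le\int_{x_0}^M\bigl(F(g(x))-F(x)\bigr)dx .
\]
We have $x<g(x)<M$ for $x<M$, so the images of $[x_0,V)$ under the iterates of $g$ tile $[x_0,M)$. For $x\in[x_0,V)$, let $f_i=F(g^{i-1}(x))$. This sequence is non-decreasing and eventually constant, and $(g^{i-1})'(x)=f_2\cdots f_i=d_i/f_1$. Changing variables on each tile yields
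\[
V=\int_{x_0}^V\frac{U(f)}{f_1}\,dx,\qquad \mu(F)-V\le\int_{x_0}^V\frac{D(f)}{f_1}\,dx .
\]
Hence $V/\mu(F)$ is at least the stated infimum.

For the converse, it suffices by continuity to treat sequences with $f_1<f_r<1$. Set $f_i=f_r$ for $i>r$. Let $x_0=U(f)-f_1$, $x_i=x_{i-1}+d_i$ and $M=\lim x_i$. For $0<\eta<f_1$, let $F$ equal $\eta$ on $[0,x_0)$, $f_i$ on $[x_{i-1},x_i)$, and $1$ on $[M,\infty)$. Then $F\in\cF$, and $H_1(x_i)=M-\sum_{l>i}d_l/f_l=x_{i-1}$ for $i\ge1$. Therefore
\[
H_2(x_1)=M-\sum_{i\ge1}\frac{d_{i+1}}{f_i}=x_0-\sum_{i\ge1}d_{i-1}(f_{i+1}-f_i)=0 .
\]
So $\gamma_2(F)=x_1=U(f)$, while
\[
\mu(F)=(1-\eta)x_0+\sum_{i\ge1}d_i(1-f_i)=U(f)+D(f)-\eta x_0 .
\]
Let $\eta\to0$. The numerical bounds are proved in Appendix~\ref{app:digits}.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$.

\subsection{The growth of the thresholds (lower bound)}
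In this subsection $a=1$. Then $y_j\le y_{j-1}$ by induction, so the thresholds are non-decreasing. They begin $\lambda_1=1$, $\lambda_2=3/2$.

\begin{lemma}\label{lem:gaps}
The gaps $\lambda_{j+1}-\lambda_j$, for $j\ge1$, are non-increasing.
\end{lemma}
\begin{proof}
Extend each $y_j$ by $0$ to negative arguments, and let $Y_j(t)=\int_{-\infty}^ty_{j-1}$. Fix $s\ge0$. We claim that $y_j(t+s)-y_{j-1}(t)$ is non-negative up to some point (possibly $+\infty$) and non-positive after it. For $j=1$ that point is $0$. If the claim holds for $j$, then the integral
\[
\Phi(t)=Y_{j+1}(t+s)-Y_j(t)
\]
starts at $0$ and is first non-decreasing, then non-increasing. So $\Phi$ has the same sign pattern. Truncating both terms at $1$ preserves it, which proves the claim for $j+1$.

Now take $s=\lambda_{j+1}-\lambda_j$. Then $\Phi(\lambda_j)=0$, so $\Phi\ge0$ on $(-\infty,\lambda_j]$. Thus $y_{j+1}(t+s)\ge y_j(t)$ for all $t$. Integrating up to $\lambda_{j+1}$ gives $Y_{j+2}(\lambda_{j+1}+s)\ge1$, that is, $\lambda_{j+2}\le\lambda_{j+1}+s$.
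\end{proof}

Let $\kappa\le1/2$ be the limit of the gaps. The case $z=1$ of the next lemma is the relation between thresholds and success probability in \cite{MA16}. The parameter $z$ is used as in \cite{BD15}.

\begin{lemma}\label{lem:identity}
For $z>0$ we have $\sum_{j\ge1}z^{j-1}e^{-z\lambda_j}\le1$, with equality if $z\kappa<1$. Moreover, $L_m(1)=\sum_{j>m}e^{-\lambda_j}$.
\end{lemma}
\begin{proof}
Let $K_j=z^{j+1}\int_0^\infty e^{-zt}y_j(t)\,dt\geq 0$, so $K_0=1$. Integrating by parts, and using $y_{j-1}=1$ beyond $\lambda_j$,
\[
K_j=z^j\int_0^{\lambda_j}e^{-zt}y_{j-1}(t)\,dt=K_{j-1}-z^{j-1}e^{-z\lambda_j}.
\]
Since $y_{j-1}\le t^{j-1}/(j-1)!$, the middle expression is at most $\P[\Pois(z\lambda_j)\ge j]$. This tends to $0$ if $z\kappa<1$. For $z=1$ we have $K_m=L_m(1)$.
\end{proof}

\begin{lemma}\label{lem:rate-lb}
We have $\eps_m\lesssim m^{-3/(2e)}e^{-m/e}$.
\end{lemma}
\begin{proof}
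Let $q_j=e^{j-e\lambda_j}$. Since $L_m$ is non-decreasing in $a$,
\[
\eps_m\le L_m(1)=\sum_{j>m}q_j^{1/e}e^{-j/e}.
\]
So it suffices to prove $q_j\lesssim j^{-3/2}$. Lemma~\ref{lem:identity} with $z=e$ gives $\sum_jq_j\le e$. Hence $\kappa\ge1/e$, and by Lemma~\ref{lem:gaps} the sequence $q_j$ is non-increasing. If $\kappa>1/e$, it decays exponentially and we are done. Assume $\kappa=1/e$.

Let $N$ be large, $\eta=N^{-1/2}$ and $s=1-\eta$. Apply Lemma~\ref{lem:identity} with $z=es$. As $se^\eta\le e^{-\eta^2/2}$,
\[
es=\sum_j(se^\eta)^jq_j^s\le\sum_j\bigl(q_je^{\varphi_j}\bigr)^s\bigl(j^{-2}\bigr)^\eta,\qquad\text{where}\quad\varphi_j=\frac{2\eta\ln j-j\eta^2/2}{s}.
\]
By the weighted AM--GM inequality, the last sum is at most $s\sum_jq_je^{\varphi_j}+2\eta$. Together with $\sum_jq_j\le e$, this gives
\[
\sum_jq_j(1-e^{\varphi_j})\le4\eta .
\]
For large $N$, we have $\varphi_j\le-1/4$ when $j\ge N$. When $j<N$ we have $\varphi_j\le4\eta\ln j\le1$, and so $e^{\varphi_j}-1\le8\eta\ln j$. Therefore
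\begin{equation}\label{eq:tail}
\sum_{j\ge N}q_j\lesssim N^{-1/2}\Bigl(1+\sum_{j<N}q_j\ln j\Bigr).
\end{equation}
The right side is $O(N^{-1/2}\ln N)$, which implies $\sum_jq_j\ln j<\infty$ by partial summation. Using \eqref{eq:tail} again, $Nq_{2N}\le\sum_{j\ge N}q_j\lesssim N^{-1/2}$.
\end{proof}

\subsection{A matching upper bound for \Top{k}}
The idea is that a gambler facing $k+1$ increasing values must reject one of them, and loses if the sequence ends there. We show that no way of choosing the rejected value makes this loss small.

\paragraph{Input instance.}
Let $n=k+1$ and $h=n^{3/(2n)}/e\in[1/e,1]$. Then
\[
(eh)^n=n^{3/2},\qquad T:=nh=\frac ne+\frac3{2e}\ln n+O(1).
\]
The points of a Poisson process of rate $h$ on $(0,n)$ arrive in decreasing order. A point $s$ has value
\[
v(s)=1+\int_s^n\omega(t)\,dt\in[1,3],\qquad\text{where}\quad\omega(t)=(1+t)^{-2}+(1+n-t)^{-2}.
\]
We discretize this instance at the end of the proof.

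We need two volumes. For $x\ge1$, let $B_r(x)$ be the volume of $\{0<s_1<\dots<s_r: s_l\le x+l-1\text{ for all }l\}$. Let $A_r(s)$ be the volume of $\{0<s_1<\dots<s_r<s: s_l\le l\text{ for all }l\}$. Set $A_0=B_0=1$.

\begin{lemma}\label{lem:vol}
For $x\ge1$, $r\ge0$, $j\geq1$ and $0\le z\le j$:
\begin{enumerate}[label=(\alph*)]
\item $B_r(x)\lesssim xe^{x+r}(r+1)^{-3/2}$, and the reverse bound holds if $r\ge x^2$.
\item $A_{j-1}(j-z)\lesssim(1+z)^2e^{j-z}j^{-3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditioning on $s_1$ gives $B_r(x)=\int_0^xB_{r-1}(t+1)\,dt$. By induction, $B_r(x)$ is the Abel polynomial $x(x+r)^{r-1}/r!$. For $r\ge1$ we have $(1+x/r)^{r-1}\le e^x$, and for $r\ge x^2$ we have $(1+x/r)^{r-1}\ge e^{x-1/2}/2$. Stirling's formula gives (a).

For $z<1$, part (b) follows from $A_{j-1}\le B_{j-1}(1)$. For $z\ge1$, let $r=\lceil z^2\rceil$. Append $r$ further points above $j-z$, still subject to $s_l\le l$. They have volume $B_r(z)$, so $A_{j-1}(j-z)B_r(z)\le B_{j-1+r}(1)$. Now apply (a) to both $B$ terms.
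\end{proof}

\begin{lemma}\label{lem:rate-ub}
We have $1-c_k\gtrsim k^{-3/(2e)}e^{-k/e}$.
\end{lemma}
\begin{proof}
Fix a strategy with $k$ selections for the Poisson instance. By conditioning on its random bits, we may assume it is deterministic. A \emph{chain} is a sequence $\sigma=(s_n>s_{n-1}>\dots>s_j)$ in $(0,n)$, with $1\le j\le n$. We integrate over chains with the measure $d\sigma=h^{n-j+1}ds_j\cdots ds_n$, summed over $j$.

Let $\cC$ be the set of chains such that, when they arrive as the first points, the strategy selects all but the last and rejects the last. Every chain with $n$ points has exactly one prefix in $\cC$. If the process consists of exactly the points of $\sigma\in\cC$, the gambler falls short of the prophet by
\[
\reg(\sigma)=v(s_j)-v(s_{j+1})\ \text{ if }j<n,\qquad\reg(\sigma)=v(s_n)\ge1\ \text{ if }j=n .
\]
Such an outcome has density $e^{-T}$ with respect to $d\sigma$. So the expected loss is at least $e^{-T}\int_\cC\reg\,d\sigma$. We show that this integral is bounded below by a positive constant.

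Let $\phi(\sigma)=h^{j-1}A_{j-1}(s_j)$ if $s_l\le l$ for all $l\ge j$, and $\phi(\sigma)=0$ otherwise. This measures the ways to extend $\sigma$ to $n$ points that satisfy $s_l\le l$ throughout. By the prefix property and Lemma~\ref{lem:vol}(a),
\[
\int_\cC\phi\,d\sigma=h^nB_n(1)\gtrsim(eh)^nn^{-3/2}=1 .
\]
Let $J_j$ be the integral of $\phi^{9/8}\reg^{-1/8}$ over all chains ending at index $j$. H\"older's inequality gives
\[
1\lesssim\int_\cC\phi\,d\sigma\le\Bigl(\sum_{j=1}^nJ_j\Bigr)^{8/9}\Bigl(\int_\cC\reg\,d\sigma\Bigr)^{1/9}.
\]
It therefore suffices to prove $\sum_jJ_j\lesssim1$.

Put $\nu_j=(eh)^jj^{-3/2}=(n^{j/n}/j)^{3/2}$. Since $\ln\nu_j$ is convex in $j$ and bounded above at $j=1$ and $j=n$, we have $\nu_j\lesssim1$. Consider a chain with $\phi>0$, and write $z=j-s_j\ge0$. By Lemma~\ref{lem:vol}(b),
\[
\phi^{9/8}\lesssim\nu_j(1+z)^{9/4}e^{-9z/8}.
\]
This gives $J_n\lesssim1$.

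For $j<n$, let $\delta=s_{j+1}-s_j\in(0,z+1]$ and $j_*=\min(j,n-j)$. Given $z$ and $\delta$, the points $s_{j+2},\dots,s_n$ have volume $B_{n-j-1}(z+2-\delta)$. By Lemma~\ref{lem:vol}(a),
\[
h^{n-j+1}B_{n-j-1}(z+2-\delta)\lesssim\nu_{n-j}(1+z)e^z .
\]
For $t\in[s_j,s_{j+1}]$ we have $1+t\le3j$ and $1+n-t\le2(n-j)(1+z)$. Hence $\reg(\sigma)\gtrsim\delta j_*^{-2}(1+z)^{-2}$. Finally, $\nu_j\nu_{n-j}=(n/(j(n-j)))^{3/2}\lesssim j_*^{-3/2}$. Combining these bounds,
\[
J_j\lesssim j_*^{-3/2+1/4}\int_0^\infty\!\!\int_0^{z+1}(1+z)^{7/2}e^{-z/8}\delta^{-1/8}\,d\delta\,dz\lesssim j_*^{-5/4}.
\]
This is summable, so every strategy has expected loss $\gtrsim e^{-T}$.

To obtain a finite instance, split $(0,n)$ into $N$ equal cells, in order of arrival. Let $X_i$ be the infimum of $v$ on cell $i$ if the cell contains a point, and $0$ otherwise. These variables are independent. An algorithm for them gives a Poisson strategy with at least the same reward, which selects the first point of each selected non-empty cell. Since $\omega\le2$, the prophet's value drops by at most $2n/N$. It is also at most $3$. Letting $N\to\infty$ gives $1-c_k\gtrsim e^{-T}$.
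\end{proof}

\begin{theorem}\label{thm:rate}
For all $k\ge2$,
\[
k^{-3/(2e)}e^{-k/e}\ \lesssim\ 1-c_k\ \le\ 1-\rho_{k-1}\ \lesssim\ k^{-3/(2e)}e^{-k/e}.
\]
On continuous instances, the optimal losses of $\Or_{k-1}$ and \Top{k} against the almighty adversary have the same order.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:sim}, \ref{lem:rate-lb} and~\ref{lem:rate-ub} with Theorem~\ref{thm:oracle-lb}. Both Lemma~\ref{lem:sim} and Theorem~\ref{thm:oracle-lb} hold against the almighty adversary.
\end{proof}

\appendix
\section{The digits of $c_2$}\label{app:digits}

The sequence $f=(0.47,\,0.85,\,0.98,\,1)$ has $U(f)=0.91909$ and $D(f)=0.2383652$. Hence $c_2<0.79407$.

For the lower bound, let $\beta=3.8544$, so that $\beta/(1+\beta)>0.794$. We prove $U(f)\ge\beta D(f)$ for every $f$. Put $R(f)=\beta D(f)-U(f)+f_1$, so the goal is $R(f)\le f_1$. We have $R(f)=0$ if $r=1$. If $r\ge2$ and $f'=(f_2,\dots,f_r)$, then
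\[
R(f)=(\beta f_1-1)(f_2-f_1)+f_1R(f').
\]
Write $u=1-f_1$, $w=1-f_2$ and $Q(f)=(\beta-1)u-R(f)$. The recursion becomes
\[
Q(f)=\beta u^2-uw+(1-u)Q(f').
\]

Let $K=3.75$. We first show that $Q(f)\ge Ku^2$ whenever $u\le0.35$. This is clear for $r=1$. For $r\ge2$ we have $w\le u$, so induction gives
\[
Q(f)\ge\beta u^2-uw+0.65Kw^2\ge\Bigl(\beta-\frac1{2.6K}\Bigr)u^2\ge Ku^2 .
\]

We now prove $R(f)\le f_1$ by induction on $r$, the case $r=1$ being trivial. If $f_2<0.65$, then $R(f')\le f_2$ gives
\[
R(f)-f_1\le(\beta+1)f_1f_2-\beta f_1^2-f_2\le\frac{(\beta+1)^2}{4\beta}f_2^2-f_2\le0,
\]
because $4\beta/(\beta+1)^2>0.65$. If $f_2\ge0.65$, then $Q(f')\ge Kw^2$, and
\[
R(f)-f_1=\beta u-1-Q(f)\le-\beta u^2+(\beta+w+Kw^2)u-1-Kw^2\le\frac{P(w)}{4\beta}.
\]
Here
\begin{align*}
P(w)&=(\beta+w+Kw^2)^2-4\beta(1+Kw^2)\\
&=14.0625\,w^4+7.5\,w^3-27.908\,w^2+7.7088\,w-0.56120064 .
\end{align*}
We have $P(0.15)<-0.00037$ and $|P'(0.15)|<0.033$, and $P''<-19$ on $[0,0.35]$. So on this interval $P\le-0.00037+0.033^2/38<0$, which completes the induction.

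\end{document}
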